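# Dirac concentrations for quantitative alleles with sexual reproduction: selection of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dekens and Mirrahimi studied the small variance limit of a sexual population with quantitative alleles at two loci, assuming weak selection and almost independent loci at the initial time. We remove both assumptions. For every Lipschitz selection function and every reproduction rate, the Hopf–Cole transform converges along subsequences to a solution of an obstacle problem, and the population size converges strongly to a nondecreasing function. We find the exact condition for the additive separation of variables: epistasis must not exceed the recombination rate. We also compute the selection term left undetermined in the earlier limit equation. For monotonic selection of any strength, and for a class of convex selection functions, we prove monomorphism and uniqueness of the limit. The main tool is a Lyapunov functional defined implicitly from the mutual information of the two loci.

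## 1 Introduction

### 1.1 Model and biological motivations

When the effects of two genes are not additive, selection creates associations between their alleles, while sexual reproduction destroys them. We study this balance without assuming that either force dominates. The model is that of Dekens and Mirrahimi [DM], in their long time scale:

$$
\varepsilon\partial_t n_\varepsilon=\frac r2\Big[\frac1{\rho_\varepsilon}\int_J n_\varepsilon\,dy\int_I n_\varepsilon\,dx+n_\varepsilon\Big]-(m+\kappa\rho_\varepsilon)n_\varepsilon,\qquad \rho_\varepsilon=\iint_{I\times J} n_\varepsilon. \tag{1}
$$

Here $n_\varepsilon(t,x,y)$ is the density of haploid individuals with alleles $x\in I$ and $y\in J$, where $I,J$ are compact intervals. The function $m(x,y)$ is the mortality due to selection, $r>0$ is the reproduction rate and $\kappa>0$ measures competition.

Let $R=r/2$ be the recombination rate. Let $p_\varepsilon=n_\varepsilon/\rho_\varepsilon$ be the genotype frequencies, with marginals $a_\varepsilon(t,x)$ and $b_\varepsilon(t,y)$, and let $\mu_\varepsilon=\iint mp_\varepsilon$ be the mean mortality. Then (1) is equivalent to

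$$
\varepsilon\partial_tp_\varepsilon=R\,a_\varepsilon b_\varepsilon-(R+m-\mu_\varepsilon)p_\varepsilon, \tag{2}
$$

$$
\varepsilon\rho_\varepsilon'=(r-\mu_\varepsilon-\kappa\rho_\varepsilon)\rho_\varepsilon. \tag{3}
$$

We use the Hopf–Cole transforms

$$
u_\varepsilon=\varepsilon\log p_\varepsilon,\qquad U_\varepsilon=\varepsilon\log a_\varepsilon,\qquad V_\varepsilon=\varepsilon\log b_\varepsilon .
$$

The transform in [DM] is $\varepsilon\log(\varepsilon n_\varepsilon)$. By Theorem 1.4 below, it has the same limit as $u_\varepsilon$ whenever $m\le r$.

**Remark 1.1 (Diploid populations).** The one-locus diploid model of [DM, Remark 1.1] differs from (1) by a constant added to $m$. All our results apply to it.

### 1.2 State of the art

The small variance method originates in [DJMP] and was developed for asexual populations in [PB, BMP]. Uniqueness for the resulting constrained equations is studied in [MR, CL]. For sexual reproduction with asymmetric kernels, [PST] obtains BV estimates and Lyapunov functionals under structural conditions.

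The closest work is [DM], and we know of no later improvement of it. Its main result, Theorem 1.2, is proved under the conditions

$$
m\ge0,\quad 4\|m\|_\infty<r,\qquad\text{and}\qquad 0<\nu_m\le \frac{a_\varepsilon b_\varepsilon}{p_\varepsilon}\Big|_{t=0}\le\nu_M. \tag{4}
$$

It gives subsequential convergence to a function $u=U(t,x)+V(t,y)$. The equations for $U$ and $V$ contain weak limits of conditional distributions, which are not identified. Strong convergence of $\rho_\varepsilon$ is proved only for additive $m$. Monomorphism and the canonical equations are derived under unproved regularity assumptions on the limit, and uniqueness is not addressed.

**Lyapunov functionals and condensation.** Recombination alone is known to increase entropy [A1]. Combined with diploid selection at two loci, it can produce cycles [A2]. For haploid selection, the loss of variation is studied in [NB, PF].

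For fixed marginals, (2) is a continuous-time version of Kingman's house-of-cards model [K]; see [H] for a Lyapunov function in that setting. Relations (7) and (9) below are the corresponding equilibrium relations. Neher and Shraiman [NS] use a relation of the same type to describe a transition from allele selection to genotype selection. Theorem 1.2 gives a rigorous transition of this kind for (1). We have not found the functional of Section 4 in the literature.

### 1.3 Assumptions

We assume only the following.

* **(A1)** $m$ is Lipschitz continuous on $I\times J$.
* **(A2)** The functions $u_\varepsilon(0,\cdot,\cdot)$ are uniformly Lipschitz and converge uniformly to some $u^0$. The numbers $\rho_\varepsilon(0)$ stay in a compact subset of $(0,\infty)$.

Given the Lipschitz bound, the convergence in (A2) always holds after extraction. We set $U^0=\max_yu^0$ and $V^0=\max_xu^0$. We measure selection and epistasis by

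$$
\omega=\max m-\min m,\qquad E=\max_{x,x',y,y'}\big[m(x,y')+m(x',y)-m(x,y)-m(x',y')\big].
$$

Conditions (4) imply $E\le2\omega<R$ and $u^0=U^0+V^0$.

### 1.4 Presentation of the results and outline

To allow for oscillations in time, we use Young measures [V]. The space $\mathcal P(I\times J)$ of probability measures, with the weak topology, is compact and metrizable. Hence, along a subsequence, there are probability measures $\Pi_t$ on $\mathcal P(I\times J)$, measurable in $t$, such that

$$
\int_0^T\Phi(t,p_\varepsilon(t))\,dt\to\int_0^T\langle\Phi\rangle_t\,dt,\qquad \langle\Phi\rangle_t:=\int\Phi(t,p)\,\Pi_t(dp). \tag{5}
$$

This holds for all $T$ and all bounded $\Phi$ that are measurable in $t$ and continuous in $p$. The marginals of $p$ are always denoted by $a,b$.

To a continuous function $u(t,x,y)$ we associate

$$
\begin{gathered}
U=\max_yu,\quad V=\max_xu,\quad X(t)=\{U(t,\cdot)=0\},\quad Y(t)=\{V(t,\cdot)=0\},\\
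S(t,x)=\{y:u(t,x,y)=U(t,x)\},\qquad \Gamma(t,x)=R+\min_{y\in S(t,x)}m(x,y).
\end{gathered}\tag{6}
$$

The set-valued maps $X,Y,S$ have closed graphs, so they are upper semicontinuous.

For $f\in C(J)$ and $b\in\mathcal P(J)$, define the *effective mortality*

$$
\mathcal M(f,b)=\sup\Big\{\theta<R+\min_{\operatorname{supp}b}f:\ \int_J\frac{R\,b(dy)}{R+f(y)-\theta}\le1\Big\}. \tag{7}
$$

**Theorem 1.1.** *Assume (A1)–(A2). Every sequence $\varepsilon\to0$ has a subsequence along which (5) and the following statements hold.*

*(i) $\mu_\varepsilon$ converges in $L^2_{\rm loc}([0,\infty))$ to a nonincreasing function $\mu$. We set $k=R+m-\mu$.*

*(ii) $u_\varepsilon$ converges locally uniformly for $t>0$, and up to $t=0$ if $u^0\ge U^0+V^0$. The limit $u$ extends to a locally Lipschitz function on $[0,\infty)\times I\times J$. For every $(x,y)$ and a.e. $t$,*

$$
\min\{\partial_tu+k,\ u-U-V\}=0,\qquad \max u(t,\cdot,\cdot)=0,\qquad u(0)=\max\{u^0,U^0+V^0\}. \tag{8}
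$$

*The zero set of $u(t)$ is $X(t)\times Y(t)$.*

*(iii) For a.e. $t$, $\Pi_t$-almost every $p$ is supported in $X(t)\times Y(t)$ and is an equilibrium of (2):*

$$
k(t,\cdot,\cdot)\,p=R\,a\otimes b,\qquad \iint m\,dp=\mu(t). \tag{9}
$$

*(iv) Write $\mathcal M_x=\mathcal M(m(x,\cdot),b)$. For every $x$ and a.e. $t$,*

$$
\big\langle\min\{\mathcal M_x,\Gamma(t,x)\}\big\rangle_t\ \le\ \mu(t)-\partial_tU(t,x)\ \le\ \min\big\{\langle\mathcal M_x\rangle_t,\Gamma(t,x)\big\}. \tag{10}
$$

*The two bounds coincide when $\Pi_t$ is a Dirac mass. They also coincide when $\omega\le R$, and then*

$$
\partial_tU(t,x)=\mu(t)-\langle\mathcal M_x\rangle_t. \tag{11}
$$

*The symmetric statements hold for $V$.*

Equation (11) identifies the selection term of [DM] throughout the range (4), and beyond it. In (8), a genotype with $u>U+V$ is so much more common than its alleles predict that it gains nothing from recombination. The next result determines when this can occur.

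**Theorem 1.2.** *Let $u$ be as in Theorem 1.1, and set $d=u-U-V$. If $E\le R$, then*

$$
0\le d(t,x,y)\le\big(d(0,x,y)-(R-E)t\big)_+ .
$$

*Thus the separation $u=U+V$ is preserved, and if $E<R$ it appears in finite time from any initial datum. If $E>R$, there are initial data with exactly independent loci for which separation fails at all small positive times.*

For instance, an additive $m$ of any size has $E=0$.

**Theorem 1.3.** *Assume (A2), $m\in C^2(I\times J)$, and one of the following.*

*(a) $\partial_xm$ and $\partial_ym$ do not vanish.*

*(b) $m$ is convex in each variable separately, and $U^0,V^0$ are uniformly concave. Moreover, either $\omega\le R$, or $E\le R$ and $u^0\le U^0+V^0$.*

*Then $(u,\mu)$ is uniquely determined by $u^0$, so the whole family converges. For all $t>0$ outside a countable set, $p_\varepsilon(t)\rightharpoonup\delta_{(\bar x(t),\bar y(t))}$.*

*In case (a), $\bar x$ and $\bar y$ are monotone. In case (b), they are the unique continuous solution of*

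$$
\bar x(t)=\operatorname*{argmax}_{x\in I}\Big[U^0(x)-\int_0^tm(x,\bar y(s))\,ds\Big],\quad
\bar y(t)=\operatorname*{argmax}_{y\in J}\Big[V^0(y)-\int_0^tm(\bar x(s),y)\,ds\Big]. \tag{12}
$$

Case (a) places no restriction on $r$ or on the shape of $u^0$, and the dominant alleles may jump. Our last theorem removes the additivity assumption from the convergence of the population size.

**Theorem 1.4.** *Along the subsequence of Theorem 1.1, set $\Sigma(t)=\int_0^t(r-\mu)$. Then $\varepsilon\log\rho_\varepsilon\to\min\{\Sigma,0\}$ locally uniformly, and $\rho_\varepsilon$ converges in $L^2_{\rm loc}([0,\infty))$ to the nondecreasing function $\rho=(\Sigma_+)'/\kappa$. If $m\le r$, then $\rho=(r-\mu)/\kappa$.*

The proof in [DM] propagates the pointwise bounds in (4). By Theorem 1.2, this is impossible in general. We replace it by the following estimate.

**Proposition 1.1.** *Assume (A1)–(A2) and let $T>0$. For small $\varepsilon$, there is a nonincreasing function $\Lambda_\varepsilon:[0,T]\to[\min m,\max m+R]$ such that*

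$$
\int_0^T\Big(|\mu_\varepsilon-\Lambda_\varepsilon|^2+\|\varepsilon\partial_tp_\varepsilon\|_{L^1}^2\Big)dt\le C_T\sqrt\varepsilon\,|\log\varepsilon|^2 .
$$

Two limitations remain. If $\omega>R$ and $\Pi_t$ is not a Dirac mass, (10) may give only bounds on $\partial_tU$. Also, Theorem 1.1 does not determine $\Pi_t$ from $u^0$. Section 2.4 shows that this cannot be done in general, even under (4).

Section 2 derives Theorems 1.2 and 1.3 from Theorem 1.1 and Lemma 3.1. Sections 3–6 do not use Section 2. They contain, in order, the preliminary estimates and the proofs of Proposition 1.1, Theorem 1.1 and Theorem 1.4.

## 2 Qualitative results

We use two properties of the effective mortality:

$$
\min_{\operatorname{supp}b}f\le\mathcal M(f,b)\le\int f\,db,\qquad \mathcal M(f_1,b)-\mathcal M(f_2,b)\le\max_{\operatorname{supp}b}(f_1-f_2). \tag{13}
$$

Indeed, $\theta=\min_{\operatorname{supp}b}f$ is admissible in (7), and Jensen's inequality gives $\theta\le\int f\,db$ for every admissible $\theta$. If $\theta$ is admissible for $f_1$, then $\theta-\max_{\operatorname{supp}b}(f_1-f_2)$ is admissible for $f_2$.

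Since $U+V\le u\le\min\{U,V\}$, we also have

$$
Y(t)\subset S(t,x)\ \text{ for all }x,\qquad u(t,x,\cdot)=V(t,\cdot)\ \text{ for }x\in X(t). \tag{14}
$$

### 2.1 The threshold for separation of variables: proof of Theorem 1.2

Fix $(x,y)$. For a.e. $t$ with $d>0$, we have $\partial_tu=-k$. At such times, (9), (10) and (13) give

$$
\begin{aligned}
\partial_td&\le-R-m(x,y)-\mu+\Big\langle\int m(x,y')\,b(dy')+\int m(x',y)\,a(dx')\Big\rangle_t\\
&=-R+\Big\langle\iint\big[m(x,y')+m(x',y)-m(x,y)-m(x',y')\big]\,p(dx',dy')\Big\rangle_t\le E-R .
\end{aligned}
$$

This proves the first assertion.

Suppose now that $E>R$, and let $(x,x',y,y')$ attain $E$. Take $p_\varepsilon(0)$ proportional to $e^{u^0/\varepsilon}$, with $u^0(\xi,\zeta)=-(\xi-x')^2-(\zeta-y')^2$. This is a product density.

As $t\downarrow0$, the sets $S(t,x)$ and $Y(t)$ shrink to $\{y'\}$, and $X(t)$ shrinks to $\{x'\}$. Therefore $\mu=m(x',y')+o(1)$, and (10) gives $\mu-\partial_tU(t,x)=m(x,y')+o(1)$. Similarly, $\mu-\partial_tV(t,y)=m(x',y)+o(1)$. Since $\partial_tu\ge-k$, we obtain $\partial_td(t,x,y)\ge E-R-o(1)>0$ for a.e. small $t$. ∎

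### 2.2 Monotonic selection: proof of Theorem 1.3(a)

After reflecting the variables, we may assume $\partial_xm,\partial_ym\le-\gamma<0$.

**1. Monomorphism.** Let $0\le s<t$, $x_2\in X(s)$ and $x_1<x_2$. The inequality of Lemma 3.1 passes to the limit $u$ for $s>0$, and extends to $s=0$ by continuity. By (14), $u(s,x_1,\cdot)\le V(s,\cdot)=u(s,x_2,\cdot)$. Hence

$$
U(t,x_1)\le U(t,x_2)-\gamma(x_2-x_1)(t-s)<0 .
$$

It follows that $\max X(s)\le\min X(t)$. Thus $X(t)$ is a singleton outside a countable set of times. The function $\bar x=\max X$ is nondecreasing and upper semicontinuous, hence right-continuous. The same holds for $\bar y=\max Y$.

Theorem 1.1 now gives, for a.e. $t$,

$$
\mu=m(\bar x,\bar y),\qquad \partial_tU(t,x)=\mu-\min\{m(x,\bar y(t)),\Gamma(t,x)\}. \tag{15}
$$

**2. Local uniqueness of the dominant alleles.** Let $\tilde u$ be another limit, with dominant alleles $\tilde x,\tilde y$. Suppose that $u=\tilde u$ on $[0,t_0]$; this holds for $t_0=0$. By continuity, it suffices to extend the equality slightly beyond $t_0$. Set

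$$
x_+=\bar x(t_0),\qquad y_+=\bar y(t_0),\qquad y_*=y_++R/\|\partial_ym\|_\infty .
$$

If $\Gamma(t,x)<m(x,\bar y(t))$, some $y\in S(t,x)$ satisfies $m(x,y)<m(x,\bar y(t))-R$. So, for $t\ge t_0$,

$$
\Gamma(t,x)<m(x,\bar y(t))\quad\Longrightarrow\quad S(t,x)\text{ contains a point }y\ge y_* . \tag{16}
$$

Since $S(t_0,x_+)=Y(t_0)$, this does not happen for $(t,x)$ near $(t_0,x_+)$. By (15), there are a neighbourhood $N$ of $x_+$ in $I$ and $\tau_0>0$ such that, for $t\in[t_0,t_0+\tau_0]$, the point $\bar x(t)$ lies in $N$ and maximizes over $N$ the function

$$
F(t,x)=U(t_0,x)-\int_{t_0}^tm(x,\bar y(s))\,ds .
$$

Likewise, $\tilde x(t)\in N$ maximizes the function $\tilde F(t,\cdot)$ defined with $\tilde y$.

We compare the two paths by a shift in time. The role of $\gamma$ resembles that of transversality for discontinuous differential equations [B]. For small $\tau<\tau_0/2$, put

$$
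h=\frac{\|\partial_{xy}m\|_\infty}{\gamma}\int_{t_0}^{t_0+\tau}|\bar y-\tilde y| .
$$

Right-continuity gives $h\le\tau$. Let $s\in[t_0,t_0+\tau]$ and $s+h<t\le t_0+\tau_0$. If $x_1:=\bar x(t)<x_2:=\tilde x(s)$, then

$$
0\ge F(t,x_2)-F(t,x_1)\ge\tilde F(s,x_2)-\tilde F(s,x_1)+\gamma(x_2-x_1)(t-s-h)>0,
$$

which is impossible. Letting $t\downarrow s+h$, we get $\tilde x(s)\le\bar x(s+h)$. Consequently,

$$
\int_{t_0}^{t_0+\tau}(\tilde x-\bar x)_+\le\int_{t_0}^{t_0+\tau}\big(\bar x(s+h)-\bar x(s)\big)ds\le h\big(\bar x(t_0+2\tau)-x_+\big).
$$

The last factor tends to $0$ with $\tau$. Exchanging the two limits, we find $\int|\bar x-\tilde x|\le\frac12\int|\bar y-\tilde y|$ over $[t_0,t_0+\tau]$ for small $\tau$. The same inequality holds with the loci exchanged. Thus the two paths, and their mean mortalities, coincide a.e. on this interval.

**3. Local uniqueness of $u$.** The function $V(t_0,\cdot)$ is negative on the compact, possibly empty, set $\{y\in J:y\ge y_*\}$. After reducing $\tau$, we therefore have

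$$
U(s,x)+V(s,y)-\int_s^tk<U(t,x)\qquad\text{for }x\in I,\ y\ge y_*,\ t_0\le s\le t\le t_0+\tau .
$$

Fix $x$, and consider a time $t\in(t_0,t_0+\tau)$ at which (15) holds for both limits.

If $\Gamma(t,x)\ge m(x,\bar y(t))$, then $\partial_tU\le\partial_t\tilde U$. Otherwise, take $y$ as in (16). The last display and the representation formula (23) for $u$ give

$$
U(t,x)=u(t,x,y)=u(t_0,x,y)-\int_{t_0}^tk\le\tilde u(t,x,y)\le\tilde U(t,x).
$$

So $(U-\tilde U)_+$ is nonincreasing in time, and it vanishes. By symmetry, $U=\tilde U$ and $V=\tilde V$. Formula (23) then gives $u=\tilde u$ on $[t_0,t_0+\tau]$. ∎

### 2.3 Canonical equations: proof of Theorem 1.3(b)

Choose $\alpha>0$ such that $U^0+\alpha x^2/2$ and $V^0+\alpha y^2/2$ are concave. We use an elementary fact. Suppose that $F+\alpha x^2/2$ is concave, $\xi$ maximizes $F$, and $x$ maximizes $F+W$. Then $\frac\alpha2|x-\xi|^2\le F(\xi)-F(x)\le W(x)-W(\xi)$, so

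$$
|x-\xi|\le2\operatorname{Lip}(W)/\alpha. \tag{17}
$$

By (17), the right-hand side of (12) sends continuous paths to Lipschitz paths. The distance between two images at time $t$ is at most a constant times the integral over $[0,t]$ of the distance between the paths. Picard iteration gives a unique solution $(\bar x,\bar y)$.

Let $u$ be any limit, and set

$$
\Delta(t)=\max_{x\in X(t)}|x-\bar x(t)|+\max_{y\in Y(t)}|y-\bar y(t)| .
$$

This function is upper semicontinuous, and $\Delta(0)=0$.

Equation (11) holds at a.e. time at which $2\operatorname{Lip}(m)\Delta\le R$. If $\omega\le R$, there is nothing to prove. In the other case, Theorem 1.2 gives $u=U+V$, so $S(t,x)=Y(t)$. Then $\mathcal M_x\le\max_{Y(t)}m(x,\cdot)\le\Gamma(t,x)$, and (10) reduces to (11).

Suppose that $2\operatorname{Lip}(m)\Delta\le R$ on $[0,t)$. Let $F(t,x)$ be the first bracket in (12), and put $W=U-F$. By (13), for $b$ supported in $Y(s)$, the function $x\mapsto\mathcal M_x-m(x,\bar y(s))$ has Lipschitz constant at most $\|\partial_{xy}m\|_\infty\Delta(s)$. Hence

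$$
\operatorname{Lip}W(t,\cdot)\le\|\partial_{xy}m\|_\infty\int_0^t\Delta .
$$

Applying (17) at both loci gives $\Delta(t)\le C\int_0^t\Delta$.

If $\Delta=0$ on $[0,t_*)$, this inequality gives $\Delta(t_*)=0$. By upper semicontinuity it remains valid slightly beyond $t_*$, where Gronwall's lemma again gives $\Delta=0$. So $\Delta\equiv0$. This determines $\mu=m(\bar x,\bar y)$, then $U,V$ by (11), and finally $u$ by (23). ∎

**Remark 2.1.** Suppose also that $U^0,V^0\in C^2$. While $(\bar x,\bar y)$ is interior, the implicit function theorem applied to (12) gives

$$
\Big[(U^0)''(\bar x(t))-\int_0^t\partial_{xx}m(\bar x(t),\bar y(s))\,ds\Big]\,\bar x'(t)=\partial_xm(\bar x(t),\bar y(t)),
$$

and similarly for $\bar y$. These are the canonical equations of [DM, Proposition 2.2], now proved without assumptions on the limit. The three examples of that paper, $x^2+y^2$, $(x+y)^2$ and $(1-xy)^2$, are all separately convex.

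### 2.4 An example with persistent linkage

Take $I=J=[-1,1]$ and $m=\beta(1-xy)$, with $0<8\beta<r$. Let $p_\varepsilon(0)$ be proportional to $e^{(x^2+y^2)/\varepsilon}$. Conditions (4) hold.

**The limit need not be a product measure.** The solution is invariant under $(x,y)\mapsto(-x,-y)$, so $a$ and $b$ are even, $\Pi_t$-almost surely. For even $b$, the integral in (7) with $f=m(x,\cdot)$ equals

$$
\int\frac{R(R+\beta-\theta)}{(R+\beta-\theta)^2-\beta^2x^2y^2}\,b(dy).
$$

Thus $\mathcal M_x$ is a nonincreasing function of $|x|$. By (11), $U(t,x)$ is strictly increasing in $|x|$. The same holds for $V$, so $a=b=\frac12(\delta_{-1}+\delta_1)$.

With $A=R+\beta-\mu$, relation (9) reads $(A-\beta xy)\,p(\{(x,y)\})=R/4$ at the four corners. Normalization gives $A^2-\beta^2=RA$, whence

$$
p(\{(x,y)\})=\frac14\Big(1+\frac\beta Axy\Big),\qquad A=\frac{R+\sqrt{R^2+4\beta^2}}2,\qquad \mu=\beta\Big(1-\frac\beta A\Big)>0 .
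$$

The abstract and discussion of [DM] describe the limit as a product measure. This example shows that the product structure holds for the zero set of $u$, as their theorem states, but can fail for the measure.

**The limit is not determined by $u^0$.** Replace $x^2+y^2$ by $x^2+y^2+\zeta(x+y)$, with $\zeta>0$. As long as $Y(t)\subset(0,1]$, (11) and (13) show that $U(t,1)-U(t,x)$ is nondecreasing in $t$. The symmetric statement holds for $V$. By upper semicontinuity and continuation, $X(t)=Y(t)=\{1\}$ for all $t$.

Hence $\mu_\varepsilon\to0$ in $L^2(0,1)$ for each fixed $\zeta$. This remains true if $\zeta=\zeta_\varepsilon$ tends to $0$ slowly enough. We then have the same $u^0$ as before, but a different $\mu$. Alternating between the two families shows that the extraction in Theorem 1.1 is necessary.

## 3 Preliminary results: well-posedness and regularity estimates

From now on $\varepsilon$ is small. The constants $c,C>0$ may depend on the data and on $T$, but not on $\varepsilon$. We drop the index $\varepsilon$ from $p,a,b$ in computations at fixed $\varepsilon$.

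**Well-posedness.** The right-hand side of (2) is locally Lipschitz on $C(I\times J)$, so there is a unique local solution. Its mass $Z$ satisfies $\varepsilon Z'=(Z-1)(RZ+\mu_\varepsilon)$, so $Z\equiv1$. As long as $p>0$, we have $\varepsilon\partial_tp\ge-(R+\omega)p$, so positivity persists. Integrating (2) in $y$ or in $x$ gives

$$
|\partial_tU_\varepsilon|\le\omega,\qquad |\partial_tV_\varepsilon|\le\omega. \tag{18}
$$

Thus $a,b$, and then $p$, are bounded on bounded time intervals, and the solution is global. The logistic equation (3) also has a unique global positive solution.

**Lemma 3.1.** *For $x_1,x_2\in I$ and $0\le s\le t$,*

$$
\max_y\big[u_\varepsilon(t,x_1,y)-u_\varepsilon(t,x_2,y)\big]\le\max_y\big[u_\varepsilon(s,x_1,y)-u_\varepsilon(s,x_2,y)\big]+(t-s)\max_y\big[m(x_2,y)-m(x_1,y)\big].
$$

*The same holds with the loci exchanged.*

*Proof.* Call $A$ and $B$ the two maxima on the right, and set

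$$
g(t,y)=e^{(A+B(t-s))/\varepsilon}p(t,x_2,y)-p(t,x_1,y).
$$

Then $g(s,\cdot)\ge0$, and (2) gives

$$
\varepsilon\partial_tg\ge R\,b\int_Jg\,dy-(R+m(x_1,\cdot)-\mu_\varepsilon)g .
$$

The associated linear equation preserves positivity, by iteration of Duhamel's formula. Hence $g\ge0$. ∎

In particular, $u_\varepsilon,U_\varepsilon,V_\varepsilon$ are uniformly Lipschitz in space on $[0,T]$. For an $L$-Lipschitz function $g$ on an interval $H$ of length at least $\varepsilon$, we have

$$
\varepsilon e^{-L}e^{\max g/\varepsilon}\le\int_He^{g/\varepsilon}\le|H|\,e^{\max g/\varepsilon}. \tag{19}
$$

Together with $\iint p=1$, this gives on $[0,T]$

$$
\begin{gathered}
|U_\varepsilon-\max_yu_\varepsilon|+|V_\varepsilon-\max_xu_\varepsilon|+|\max_{x,y}u_\varepsilon|\le C\varepsilon|\log\varepsilon|,\\
|u_\varepsilon|+|U_\varepsilon|+|V_\varepsilon|\le C_0,\qquad p\le Ca/\varepsilon .
\end{gathered}\tag{20}
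$$

## 4 A Lyapunov functional: proof of Proposition 1.1

The idea is to define $\Lambda$ by the equation

$$
\iint p\log\frac p{ab}+\iint p\log\Big(1+\frac{m-\Lambda}R\Big)=0 .
$$

The first term is the mutual information of the two loci. Under strong selection, the argument of the second logarithm may be negative on rare genotypes. We therefore truncate it at an exponentially small level.

Let $\sigma=Re^{-1-C_0/\varepsilon}$. For $\lambda\in[\min m-2,\max m+R+2]$, set

$$
k_\lambda=R+m-\lambda,\qquad \ell=\max\{k_\lambda,\sigma\},\qquad z=\frac{\ell\,p}{R\,ab},\qquad G(t,\lambda)=\iint p\log z .
$$

By (20), $|\log z|\le C/\varepsilon$ everywhere, and $\log z\le-1$ on $\{k_\lambda\le\sigma\}$. In particular, $|G|\le C/\varepsilon$. Since $-\int b\log b\le\log|J|$, we also have the better upper bound

$$
G\le C+\iint p\log\frac pa-\int b\log b\le C|\log\varepsilon| .
$$

**1. The dissipation identity.** Conservation of mass gives

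$$
\iint p\,\partial_t\log z=\iint\partial_tp-\int\partial_ta-\int\partial_tb=0 .
$$

Equation (2) can be written as

$$
\varepsilon\partial_tp=-(\ell p-Rab)+(\ell-k_\lambda)p+(\mu_\varepsilon-\lambda)p .
$$

Multiplying by $\log z$ and integrating, we obtain

$$
\varepsilon\partial_tG=-D+(\mu_\varepsilon-\lambda)G,\qquad D=\iint(\ell p-Rab)\log z-\iint(\ell-k_\lambda)\,p\log z. \tag{21}
$$

For $v,w>0$, one has $(v-w)\log(v/w)\ge(v-w)^2/(v+w)$. By Cauchy–Schwarz, the first term of $D$ is therefore at least $c\|\ell p-Rab\|_{L^1}^2$. The second term, with its sign, is at least $\iint(\ell-k_\lambda)p$, a quantity in $[0,C]$. It follows that $\|k_\lambda p-Rab\|_{L^1}^2\le CD$.

Finally, $\iint(k_\lambda p-Rab)=\mu_\varepsilon-\lambda$. Hence

$$
|\mu_\varepsilon-\lambda|^2+\|\varepsilon\partial_tp\|_{L^1}^2\le C\,D(t,\lambda). \tag{22}
$$

**2. Definition and monotonicity of $\Lambda_\varepsilon$.** The function $G(t,\cdot)$ is Lipschitz and nonincreasing. Mutual information is nonnegative, so $G(t,\min m)\ge0$. Also $G(t,\max m+R)\le-1$.

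Let $P=\iint_{\{k_\lambda>\sigma\}}p$. Then $G\le-(1-P)+CP/\varepsilon$. So $G\ge-\frac12$ implies $P\ge c\varepsilon$, and in that case the right derivative satisfies

$$
\partial_\lambda^+G=-\iint_{\{k_\lambda>\sigma\}}\frac p{k_\lambda}\le-c\varepsilon .
$$

Thus $G(t,\cdot)$ has a unique zero $\Lambda_\varepsilon(t)\in[\min m,\max m+R]$, and

$$
|G(t,\lambda)|\ge\min\big\{\tfrac12,\ c\varepsilon|\lambda-\Lambda_\varepsilon(t)|\big\}.
$$

By (21), if $G(s,\lambda)=0$, then $G(t,\lambda)\le0$ for $t\ge s$. Hence $\Lambda_\varepsilon$ is nonincreasing.

**3. The integral estimate.** Put $\eta=\sqrt\varepsilon$. The nonempty sets

$$
T_j=\{t\in[0,T]:j\eta\le\Lambda_\varepsilon(t)<(j+1)\eta\},\qquad j\in\mathbb Z,
$$

form a partition of $[0,T]$ into at most $C/\eta$ intervals. On $T_j$, let $G_\pm$ and $D_\pm$ correspond to $\lambda_-=(j-1)\eta$ and $\lambda_+=(j+2)\eta$. Then

$$
G_+<0<G_-,\qquad c\varepsilon\eta\le|G_\pm|\le C/\varepsilon .
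$$

When we subtract the logarithmic derivatives given by (21), the term $\mu_\varepsilon$ cancels:

$$
\varepsilon\frac d{dt}\log\frac{|G_+|}{G_-}=\frac{D_+}{|G_+|}+\frac{D_-}{G_-}-3\eta .
$$

Integrating over $T_j$ and using $G_-\le C|\log\varepsilon|$, we get

$$
\int_{T_j}D_-\,dt\le C|\log\varepsilon|\big(\eta|T_j|+\varepsilon|\log\varepsilon|\big).
$$

The sum over $j$ is at most $C\sqrt\varepsilon|\log\varepsilon|^2$. Since $|\lambda_--\Lambda_\varepsilon|\le2\eta$ on $T_j$, the proposition follows from (22). ∎

**Remark 4.1.** Steps 1 and 2 also apply to finitely many alleles, with $\varepsilon=1$. A periodic solution of (2) is positive on the product of the supports of its marginals. Along it, $\Lambda$ is constant, so $D=0$ and the solution is stationary. The haploid two-locus equation therefore has no nonconstant periodic orbit, in contrast with the diploid two-locus equation [A2].

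## 5 Proof of Theorem 1.1

**Compactness.** Proposition 1.1, Helly's theorem and a diagonal extraction in $T$ give (i). By Section 3 and the Arzelà–Ascoli theorem, we may also assume that $U_\varepsilon$ and $V_\varepsilon$ converge locally uniformly to locally Lipschitz functions $U,V$. By (20), their initial values are $U^0,V^0$. We extract once more to obtain (5).

**The obstacle problem.** Put $K_\varepsilon=\int_0^t(R+m-\mu_\varepsilon)\,ds$ and $K=\int_0^tk\,ds$. Duhamel's formula for (2) reads

$$
(u_\varepsilon+K_\varepsilon)(t)=\varepsilon\log\Big(e^{u_\varepsilon(0)/\varepsilon}+\frac R\varepsilon\int_0^te^{(U_\varepsilon+V_\varepsilon+K_\varepsilon)(s)/\varepsilon}\,ds\Big).
$$

The function $U_\varepsilon+V_\varepsilon+K_\varepsilon$ is uniformly Lipschitz in time. By (19), $u_\varepsilon-u\to0$ uniformly for $\varepsilon\le t\le T$, where

$$
(u+K)(t):=\max\Big\{u^0,\ \max_{0\le s\le t}(U+V+K)(s)\Big\}.
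$$

For $t\le\varepsilon$, Duhamel's formula places $u_\varepsilon(t)$ between $u^0-o(1)$ and $\max\{u^0,U^0+V^0\}+o(1)$. This proves the convergence statements in (ii).

The function $u+K$ is locally Lipschitz and nondecreasing in time. It lies above $U+V+K$, and it is locally constant in time where the inequality is strict. Moreover, (20) gives $U=\max_yu$, $V=\max_xu$ and $\max u(t)=0$ for $t>0$, hence also for $t=0$. This proves (8). The description of the zero set follows from $U+V\le u\le\min\{U,V\}\le0$.

The definition of $u$ also gives, for $0\le t_0\le t$,

$$
u(t)=\max\Big\{u(t_0)-\int_{t_0}^tk,\ \ \max_{t_0\le s\le t}\Big[U(s)+V(s)-\int_s^tk\Big]\Big\}. \tag{23}
$$

**The limit measures.** For $t>0$, the density $p_\varepsilon(t)$ is exponentially small on compact subsets of $\{u(t)<0\}$. Thus $\iint|u(t)|\,p_\varepsilon(t)\to0$. Taking $\Phi=\iint|u(t)|\,dp$ in (5) proves the statement on supports.

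By (i) and Proposition 1.1, $\int_0^T\|kp_\varepsilon-Ra_\varepsilon b_\varepsilon\|_{L^1}\,dt\to0$. Apply (5) to

$$
\Phi(t,p)=\Big|\iint\varphi\,k(t)\,dp-R\iint\varphi\,d(a\otimes b)\Big|,
$$

with $\varphi$ in a countable dense subset of $C(I\times J)$. This gives the first identity in (9). The second follows by taking total masses.

**The limit equation for $U$.** We test (2) against a regularized adjoint eigenfunction of the house-of-cards operator. The following lemma is proved in Appendix A.

**Lemma 5.1.** *Let $f\in C(J)$ and $0<\eta<R/2$, and set $\psi_\theta=R/\max\{R+f-\theta,\eta\}$. For each $b\in\mathcal P(J)$, the equation $\int\psi_\theta\,db=1$ has a unique solution $\theta=\mathcal M^\eta(b)$, which lies in $[\min f,\max f]$. The map $\mathcal M^\eta$ is weakly continuous, and Lipschitz for the total variation norm. As $\eta\downarrow0$, $\mathcal M^\eta(b)$ decreases to $\mathcal M(f,b)$.*

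Fix $x$, put $f=m(x,\cdot)$, and let $q\in[\min f,\infty]$. Define

$$
\theta(t)=\min\{\mathcal M^\eta(b_\varepsilon(t)),q\},\qquad Q(t)=\int_J\psi_{\theta(t)}(y)\,p_\varepsilon(t,x,y)\,dy .
$$

Since $R/(R+\omega)\le\psi_\theta\le R/\eta$, we have $\varepsilon\log Q\to U(\cdot,x)$. By Lemma 5.1, $\varepsilon|\theta'|\le C_\eta\|\varepsilon\partial_tp_\varepsilon\|_{L^1}$ a.e.

Let $\chi=R-(R+f-\theta)\psi_\theta$. Then $0\le\chi\le C_\eta$, and $\chi=0$ where $R+f-\theta\ge\eta$. Equation (2) yields

$$
\varepsilon(\log Q)'=\mu_\varepsilon-\theta+\frac{Ra_\varepsilon}Q\Big(\int\psi_\theta b_\varepsilon\,dy-1\Big)+\frac1Q\int\chi\,p_\varepsilon\,dy+O\big(C_\eta\|\varepsilon\partial_tp_\varepsilon\|_{L^1}\big). \tag{24}
$$

By Proposition 1.1, the last term tends to $0$ in $L^1(0,T)$.

*1. The upper bound in (10).* Take $q=\infty$. Then $\int\psi_\theta b_\varepsilon=1$, and the term containing $\chi$ is nonnegative. Integrate (24) over any time interval, let $\varepsilon\to0$ using (5), and then let $\eta\to0$. This gives $\partial_tU\ge\mu-\langle\mathcal M_x\rangle_t$ a.e.

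Next, for $y\in S(t,x)$ and $h>0$, formula (23) gives

$$
U(t+h,x)\ge u(t+h,x,y)\ge U(t,x)-\int_t^{t+h}k(s,x,y)\,ds .
$$

Hence $\partial_tU\ge\mu-\Gamma$ wherever $U(\cdot,x)$ is differentiable and $\mu$ is continuous.

*2. The lower bound in (10).* Fix $t_0>0$ and take $q=\Gamma(t_0,x)-2\eta$. Now $\int\psi_\theta b_\varepsilon\le1$. The function $\chi$ vanishes outside the compact set

$$
B=\{y:f(y)\le\min_{S(t_0,x)}f-\eta\},
$$

which is disjoint from $S(t_0,x)$. For small $h$, we thus have $u(t,x,y)-U(t,x)\le-c<0$ on $[t_0,t_0+h]\times B$. On this time interval,

$$
\frac1Q\int\chi\,p_\varepsilon\,dy\le C_\eta\int_Be^{(u_\varepsilon-U_\varepsilon)/\varepsilon}\,dy\to0
$$

uniformly. Passing to the limit in (24) and using $\mathcal M^\eta\ge\mathcal M_x$, we find

$$
U(t_0+h,x)-U(t_0,x)\le\int_{t_0}^{t_0+h}\Big(\mu(t)+2\eta-\big\langle\min\{\mathcal M_x,\Gamma(t_0,x)\}\big\rangle_t\Big)dt .
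$$

Almost every $t_0$ is a Lebesgue point of $t\mapsto\langle\min\{\mathcal M_x,v\}\rangle_t$ for all rational $v$. It is then a Lebesgue point for all real $v$, since the dependence on $v$ is $1$-Lipschitz. Divide by $h$, let $h\to0$, and then let $\eta\to0$. This completes the proof of (10).

If $\omega\le R$, then $\mathcal M_x\le\max m\le R+\min m\le\Gamma$, and (11) follows. ∎

## 6 Convergence of the population size: proof of Theorem 1.4

Since $\mu$ is nonincreasing, $\Sigma$ is convex. Put $\Sigma_\varepsilon=\int_0^t(r-\mu_\varepsilon)$. Solving (3) gives

$$
\rho_\varepsilon(t)=e^{\Sigma_\varepsilon(t)/\varepsilon}\Big(\frac1{\rho_\varepsilon(0)}+\frac\kappa\varepsilon\int_0^te^{\Sigma_\varepsilon(s)/\varepsilon}\,ds\Big)^{-1}.
$$

By (19) for $t\ge\varepsilon$, and directly for $t\le\varepsilon$, we obtain the locally uniform convergence

$$
\varepsilon\log\rho_\varepsilon(t)\to\Sigma(t)-\max_{[0,t]}\Sigma=\min\{\Sigma(t),0\}.
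$$

The equality uses the convexity of $\Sigma$.

By (3), $\rho_\varepsilon$ is uniformly bounded and $\kappa\rho_\varepsilon=(\Sigma_\varepsilon-\varepsilon\log\rho_\varepsilon)'$. So $\rho_\varepsilon$ converges weakly in $L^2(0,T)$ to $\rho=(\Sigma_+)'/\kappa$. This function is nondecreasing because $\Sigma_+$ is convex, and $\kappa\rho=(r-\mu)\mathbf 1_{\{\Sigma>0\}}$ a.e.

Finally, integrate (3) and use the strong convergence of $\mu_\varepsilon$:

$$
\kappa\int_0^T\rho_\varepsilon^2=\int_0^T(r-\mu_\varepsilon)\rho_\varepsilon+O(\varepsilon)\ \to\ \int_0^T(r-\mu)\rho=\kappa\int_0^T\rho^2 .
$$

The norms converge, so the convergence is strong. If $m\le r$, then $\Sigma\ge0$ and $\kappa\rho=r-\mu$. ∎

## A Proof of Lemma 5.1

Let $g_b(\theta)=\int\psi_\theta\,db$. This function is Lipschitz and nondecreasing. It is less than $1$ for $\theta<\min f$, and at least $1$ at $\theta=\max f$.

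Suppose that $\theta\ge\min f$ and $g_b(\theta)\le1$. Then $b(\{R+f-\theta\le\eta\})\le\eta/R\le\frac12$. The right derivative of $g_b$ at $\theta$ is therefore

$$
\int_{\{R+f-\theta>\eta\}}\frac{R\,db}{(R+f-\theta)^2}\ge c_0:=\frac R{2(R+\max f-\min f)^2}.
$$

So the equation $g_b=1$ has exactly one root, and it lies in $[\min f,\max f]$.

If $\theta=\mathcal M^\eta(b)<\theta'=\mathcal M^\eta(b')$, then $g_{b'}\le1$ on $[\theta,\theta']$, and

$$
c_0(\theta'-\theta)\le g_{b'}(\theta')-g_{b'}(\theta)=\int\psi_\theta\,d(b-b').
$$

This gives the Lipschitz bound. It also gives weak continuity, because $\{\psi_\theta:\min f\le\theta\le\max f\}$ is compact in $C(J)$.

As $\eta$ decreases, $\psi_\theta$ increases, so $\mathcal M^\eta(b)$ decreases to some $\theta_0$. Every $\theta$ admissible in (7) satisfies $g_b(\theta)\le1$ for all $\eta$. Hence $\mathcal M(f,b)\le\theta_0$.

Conversely, $g_b(\theta_0)\le1$ for all $\eta$. By monotone convergence, $R+f-\theta_0>0$ holds $b$-a.e., and $\int R\,(R+f-\theta_0)^{-1}db\le1$. Thus every $\theta<\theta_0$ is admissible, and $\mathcal M(f,b)=\theta_0$. ∎
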